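\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Hk}{\mathcal{H}_k}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Db}{\bar{D}}
\newcommand{\db}{\bar{\partial}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}
\title[Optimal approximation of Berezin--Toeplitz operators]{Optimal approximation of Berezin--Toeplitz operators by differential operators}
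\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a compact K\"ahler manifold, Chan, Leung, Li and Yau showed that the Berezin--Toeplitz operator $T_{f,k}$ of a smooth function agrees up to $O(k^{-(m+1)/2})$ with a differential operator of order $m$, their higher Kostant--Souriau operator. We strengthen this theorem in three ways.
\begin{itemize}
\item We find the exact leading term of the error, and prove that no differential operator of order $m$ has a smaller one.
\item We prove estimates that are uniform in $m$. For a real analytic metric, truncation at $m=\lfloor\varepsilon k\rfloor$ gives an exponentially small error if $f$ is analytic, and an unbounded error otherwise. There is a corresponding statement for each Gevrey class.
\item For $f$ merely bounded, the distance from $T_{f,k}$ to the differential operators of order $m$ is $O(k^{-r/2})$, $0<r<m+1$, exactly when $f$ is of H\"older--Zygmund class $r$. We also characterize the endpoint $r=m+1$.
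\end{itemize}
The proofs rest on a recursion for the coefficients of the operators, Cauchy estimates, and a trace inequality.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Background}

Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n$ with pre-quantum line bundle $L$. Let $\Pi_k$ be the orthogonal projection onto $\Hk=H^0(X,L^{\otimes k})$. The \emph{Berezin--Toeplitz operator} of a bounded function $f$ is $T_{f,k}s=\Pi_k(fs)$, $s\in\Hk$. On $\C^n$ this rule sends $\bar z^j$ to $k^{-1}\partial/\partial z^j$, so polynomials become differential operators. In general $T_{f,k}$ is not given by a local formula, and we measure the defect by
\[
E_m(f,k):=\inf_Q\|T_{f,k}-Q\|_{op}.
\]
Here $Q$ runs over all differential operators on $L^{\otimes k}$ of order at most $m$ with smooth coefficients, and $\|\cdot\|_{op}$ is the norm of operators $\Hk\to L^2(X,L^{\otimes k})$.

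For smooth $f$, Chan, Leung, Li and Yau \cite{CLLY} used Fedosov's method to construct the \emph{higher Kostant--Souriau operators} $P_{f,k,\le m}=P_{f,k,0}+\dots+P_{f,k,m}$, of order at most $m$. Their main theorem \cite[Theorem 5.1]{CLLY} states that
\begin{equation}\label{eq:CLLY}
\|T_{f,k}-P_{f,k,\le m}\|_{op}\le C_{f,m}\,k^{-\frac{m+1}{2}} .
\end{equation}
The case $m=1$ follows from work of Charles--Polterovich \cite{CP}. On curves, a formal expansion of the Bergman projection in differential operators had been proposed by Cornalba--Taylor \cite{CT}.

The estimate \eqref{eq:CLLY} raises three questions. Is it optimal? How does the constant depend on $m$, and so how accurate can the series be made? What happens when $f$ is not smooth? We take them in turn.

\subsection*{The optimal constant}

Let $\Db^qf\in\Gamma(X,\Sym^qT^{1,0}X)$ be the $q$-th anti-holomorphic covariant derivative of $f$, with its indices raised.

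\begin{thm}[=Corollary \ref{cor:sharp}]\label{thm:A}
For every $f\in C^\infty(X)$ and $m\ge0$,
\[
\lim_{k\to\infty}k^{\frac{m+1}{2}}\|T_{f,k}-P_{f,k,\le m}\|_{op}
=\lim_{k\to\infty}k^{\frac{m+1}{2}}E_m(f,k)
=\frac{\|\Db^{m+1}f\|_{\infty}}{\sqrt{(m+1)!}} .
\]
\end{thm}

So to leading order the higher Kostant--Souriau operators are best approximations, even among operators whose coefficients depend arbitrarily on $k$ and non-locally on $f$. The limit vanishes only on the finite-dimensional space $\ker\Db^{m+1}$ of nearly holomorphic functions of degree at most $m$ \cite{Shimura,Schwarz}. The order of the error for those functions is given by Proposition \ref{prop:order}.

\subsection*{Exponential accuracy}

Theorem \ref{thm:uniform} bounds the error for all $m$ and $k$ at once, for any smooth metric and function. We state here its consequences for the Gevrey classes $G^\sigma$, $\sigma\ge1$. These consist of the functions whose derivatives of order $q$ are locally bounded by $C^{q+1}q!^{\sigma}$. Thus $G^1$ is the real analytic class.

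\begin{thm}[=Theorems \ref{thm:twosided} and \ref{thm:dichotomy}]\label{thm:B}
Suppose that $\omega$ is of class $G^\sigma$, and let $f\in C^\infty(X)$.
\begin{enumerate}
\item If $f\in G^\sigma$, there are $c,C>0$ such that, whenever $\vartheta:=(m+1)^{2\sigma-1}/k\le c$,
\[
d_m(f)^2\,(c\vartheta)^{\frac{m+1}{2}}\le\|T_{f,k}-P_{f,k,\le m}\|_{op}\le(C\vartheta)^{\frac{m+1}{2}},
\qquad d_m(f):=\frac{\|\Db^{m+1}f\|_{L^2}}{(m+1)^{\sigma(m+1)}} .
\]
\item Let $m_k=\lfloor\varepsilon k^{1/(2\sigma-1)}\rfloor$ with $\varepsilon>0$ sufficiently small. If $f\in G^\sigma$, then for large $k$
\[
\|T_{f,k}-P_{f,k,\le m_k}\|_{op}\le\exp\bigl(-\varepsilon k^{1/(2\sigma-1)}\bigr).
\]
If $f\notin G^\sigma$, the left hand side is unbounded.
\end{enumerate}
\end{thm}

The exponent $1/(2\sigma-1)$ cannot be improved in the range of (1); see Example \ref{eg:torus}. Truncation after $\varepsilon k$ terms is a standard device of analytic microlocal analysis. It was applied to the Bergman kernel by Rouby--Sj\"ostrand--V\~u Ng\d{o}c \cite{RSV}, and to kernels and products of Toeplitz operators by Deleporte \cite{Deleporte} and Charles \cite{ChAn}. Bergman kernels of Gevrey metrics are treated in \cite{Xu,XX}. Those papers do not address the approximation of $T_{f,k}$ by differential operators, and our proof does not use their results.

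\subsection*{Non-smooth functions}

The coefficients of $P_{f,k,m}$ contain $2m$ derivatives of $f$, whereas $E_m(f,k)$ makes sense for every bounded $f$. The next theorem says exactly how much regularity each rate requires. Write $C^r_*$ for the H\"older--Zygmund space, which is the usual H\"older space when $r\notin\N$.

\begin{thm}[=Theorem \ref{thm:rough} and Proposition \ref{prop:counter}]\label{thm:C}
Let $f\in L^\infty(X)$ and $m\ge0$, and take derivatives in the sense of distributions.
\begin{enumerate}
\item For $0<r<m+1$, $E_m(f,k)=O(k^{-r/2})$ if and only if $f\in C^r_*$.
\item $E_m(f,k)=O(k^{-(m+1)/2})$ if and only if $\Db^{m+1}f$ is bounded.
\item The formula of Theorem \ref{thm:A} for $E_m(f,k)$ holds whenever $\Db^{m+1}f$ is continuous. For each $m\ge1$ it fails for some $X$ and some $f$ with $\Db^{m+1}f$ bounded.
\end{enumerate}
\end{thm}

In \cite{CLLY}, the operators $P_{f,k,m}$ are likened to the terms of a Taylor series. Our results extend this analogy to the direct, inverse and saturation theorems of classical approximation theory. Each row of the following table is an equivalence.
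\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|}
\hline
The function $f$ & The operator $T_{f,k}$\\ \hline
$f\in C^r_*$, $0<r<m+1$ & $E_m(f,k)=O(k^{-r/2})$\\ \hline
$\Db^{m+1}f$ is bounded & $E_m(f,k)=O(k^{-(m+1)/2})$\\ \hline
$\Db^{m+1}f=0$ & $E_m(f,k)=o(k^{-(m+1)/2})$\\ \hline
$f$ is analytic (for analytic $\omega$) & $P_{f,k,\le\lfloor\varepsilon k\rfloor}$ is exponentially close to $T_{f,k}$\\ \hline
\end{tabular}
\end{center}

\subsection*{Notations}
\begin{itemize}
\item $M:=m+1$ and $R_{f,k,m}:=T_{f,k}-P_{f,k,\le m}$. We often write $P_m$, $P_{\le m}$, $R_m$.
\item $\|\cdot\|$ is the $L^2$-norm for $d\mu=\omega^n/n!$, and $|f|_j$ is the $C^j$-norm. Symmetric tensors carry the norm of the full tensor product.
\item For $\alpha\in\N^n$, $\partial^\alpha$ and $\db^\alpha$ are holomorphic and anti-holomorphic coordinate derivatives. The unit multi-indices are $e_1,\dots,e_n$.
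\item $C$ and $c$ are positive constants that may change from line to line and never depend on $k$.
\end{itemize}

\section{A recursion for the higher Kostant--Souriau operators}\label{sec:recursion}

In this section we convert the Fedosov-theoretic definition of $P_{f,k,m}$ into a local recursion. The later sections use only the outcome, Proposition \ref{prop:recursion}.

\subsection{Local conventions}

Let $B_r\subset\C^n$ be the open ball of radius $r$. Fix finitely many holomorphic charts, each onto a neighborhood of $\overline{B_3}$, such that the copies of $B_1$ cover $X$. On each chart fix a holomorphic frame of $L$, of squared length $e^{-\phi}$. We write sections of $L^{\otimes k}$ as functions in the induced frame, but their norms are always the hermitian ones. With subscripts on $\phi$ and $\psi$ denoting derivatives, put
\[
g_{i\bar j}=\phi_{i\bar j},\qquad \omega=\sqrt{-1}\,g_{i\bar j}\,dz^i\wedge d\bar z^j,\qquad \psi=\log\det(g_{i\bar j}),\qquad \Psi=k\phi-\psi .
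\]
Locally the $L^2$-product has density $2^ne^{-\Psi}$ with respect to Lebesgue measure.

The vector fields $\Db_j=\sum_ig^{j\bar i}\partial_{\bar i}$ are characterized by $\Db_j\phi_l=\delta_{jl}$, so they commute. For a function or section $u$, the tensor $\Db^qu$ has components $\Db^\alpha u$, $|\alpha|=q$. The formal adjoint of $\Db^q$ is $(-1)^q\dv^q$, where $\dv^qA=\nabla_{i_1}\cdots\nabla_{i_q}A^{i_1\dots i_q}$.

An \emph{array of degree at most $q$} is a family $a=(a_\alpha)_{\alpha\in\N^n}$ of smooth functions on a chart with $a_\alpha=0$ for $|\alpha|>q$. It defines the operator
\[
\D[a]u:=\sum_\alpha\frac1{\alpha!}\,e^{\Psi}\partial^\alpha\bigl(e^{-\Psi}a_\alpha u\bigr),
\]
whose part of order $q$ is $\sum_{|\alpha|=q}a_\alpha\partial^\alpha/\alpha!$. Expand $\Db^q$ in the derivatives $\db^\alpha$ and take adjoints. For a section $A$ of $\Sym^qT^{1,0}X$ this gives
\begin{equation}\label{eq:div}
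\dv^q(Au)=\D[a]u,
\end{equation}
where the array $a$ has degree at most $q$, is independent of $k$, and depends pointwise linearly on $A$. Its top entries are $a_\alpha=q!A^\alpha$, and its entry at $\alpha=0$ vanishes if $q\ge1$.

\subsection{The recursion}

In \cite{CLLY}, a function $f$ has a flat section $O_f$ of the Weyl bundle, which is a power series in $\hbar$ and fiber variables $y,\bar y$. Likewise $s\in\Hk$ has a flat section $O_s$, a power series in $y$. The \emph{weight} of a monomial is its total degree in $\hbar$ and $\bar y$, and $(O_f)_m$ is the part of weight $m$. By definition
\[
P_{f,k,m}s=\bigl((O_f)_m\circledast_kO_s\bigr)\big|_{y=0}.
\]
In the action $\circledast_k$ one sets $\hbar=\sqrt{-1}/k$, multiplies by the $y$'s, and \emph{then} lets each $\bar y^j$ act as $\frac{\sqrt{-1}}{k}\omega^{\bar ji}\partial_{y^i}$. We need two facts from \cite[Section 2 and Lemma 3.34]{CLLY}, where $\delta^{1,0}=dz^i\wedge\partial_{y^i}$.
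\begin{itemize}
\item[(F1)] $\nabla^{1,0}-\delta^{1,0}$ annihilates $O_s$ and each $(O_f)_m$. Also $O_f|_{y=\bar y=0}=f$ and $O_s|_{y=0}=s$.
\item[(F2)] $\partial_{\bar i}(P_{\le m}s)=\bigl(\partial_{\bar y^i}(O_f)_{m+1}\circledast_kO_s\bigr)|_{y=0}$.
\end{itemize}

\begin{lem}\label{lem:divform}
Let $O$ be a local section of the Weyl bundle of weight $m$ annihilated by $\nabla^{1,0}-\delta^{1,0}$. Then
\[
(O\circledast_kO_s)|_{y=0}=k^{-m}\sum_{q=0}^m\dv^q(A_qs)
\]
for symmetric tensors $A_q$ independent of $k$ and $s$. If $O|_{y=\bar y=0}=0$, then $A_0=0$.
\end{lem}

\begin{proof}
The coefficient of $\hbar^{m-q}$ in $O$ has degree $q$ in $\bar y$. Raising these indices turns it into a power series $A(y)$ with values in $\Sym^qT^{1,0}X$. Since $\nabla^{1,0}-\delta^{1,0}$ is a derivation and $\omega$ is parallel, $u(y)=A(y)O_s$ satisfies $\partial_{y^i}u=\nabla_iu$. By induction,
\[
\partial_{y^{i_1}}\cdots\partial_{y^{i_q}}u|_{y=0}=\nabla_{i_1}\cdots\nabla_{i_q}\bigl(A(0)s\bigr).
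\]
The action $\circledast_k$ contracts these lower indices with the upper ones and multiplies by a constant times $k^{-m}$.
\end{proof}

Define two operations on arrays, both independent of $k$:
\[
(U_ia)_\gamma=-\sum_{\beta\ne0}\frac{(-\partial)^\beta\phi_{\bar i}}{\beta!}\,a_{\gamma+\beta},\qquad
(V_ia)_\gamma=\partial_{\bar i}a_\gamma-\sum_{\beta\ne0}\frac{(-\partial)^\beta\psi_{\bar i}}{\beta!}\,a_{\gamma+\beta}.
\]
The first lowers the degree, and the second does not raise it. Apply the operator identity
$v\circ\frac{\partial^\alpha}{\alpha!}=\sum_{\beta\le\alpha}\frac{\partial^{\alpha-\beta}}{(\alpha-\beta)!}\circ\frac{(-\partial)^\beta v}{\beta!}$
to $v=\Psi_{\bar i}$. For holomorphic $s$ it gives
\begin{equation}\label{eq:commute}
\partial_{\bar i}\bigl(\D[a]s\bigr)=\D[V_ia-kU_ia]\,s .
\end{equation}

\begin{prop}\label{prop:recursion}
On each chart $P_{f,k,m}=k^{-m}\D[a_m]$, where $a_m=(a_{m,\alpha})$ is an array of degree at most $m$, independent of $k$, with the following properties.
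\begin{enumerate}
\item $a_{0,0}=f$, $a_{m,0}=0$ for $m\ge1$, and $U_ia_{m+1}=V_ia_m$ for all $i$ and $m$.
\item $f\mapsto a_{m,\alpha}$ is a linear differential operator of order at most $m$, and $a_{m,\alpha}=\Db^\alpha f$ for $|\alpha|=m$.
\item For $s\in\Hk$ we have $R_ms\perp\Hk$ and $\partial_{\bar i}(R_ms)=-k^{-m}\D[V_ia_m]s$.
\end{enumerate}
\end{prop}

\begin{proof}
The form of $P_m$ and the values of $a_{m,0}$ follow from (F1), Lemma \ref{lem:divform} and \eqref{eq:div}. Divergences are orthogonal to $\Hk$, so we recover the relations $P_ms\perp\Hk$, $m\ge1$, of \cite[Theorem 4.7]{CLLY}. Hence $R_ms\perp\Hk$.

The section $\partial_{\bar y^i}(O_f)_{m+1}$ has weight $m$. It is annihilated by $\nabla^{1,0}-\delta^{1,0}$, because $\nabla^{1,0}\bar y^j=0$. By (F2) and Lemma \ref{lem:divform}, $\partial_{\bar i}(P_{\le m}s)=k^{-m}\D[b]s$ for an array $b$ of degree at most $m$ independent of $k$. For large $k$ the space $\Hk$ generates all $m$-jets, and an array $a$ is determined by the action of $\D[a]$ on holomorphic germs. Comparison with \eqref{eq:commute} therefore gives
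\[
\sum_{j<m}k^{-j}(V_ia_j-U_ia_{j+1})+k^{-m}(V_ia_m-b)=0
\]
for all large $k$. Each coefficient must vanish. This proves (1), and then \eqref{eq:commute} gives (3) for every $k$.

The recursion can be written as
\begin{equation}\label{eq:solved}
a_{j+1,\gamma+e_l}=\sum_ig^{l\bar i}\Bigl((V_ia_j)_\gamma+\sum_{|\beta|\ge2}\frac{(-\partial)^\beta\phi_{\bar i}}{\beta!}\,a_{j+1,\gamma+\beta}\Bigr).
\end{equation}
For $|\gamma|=j$ this reads $a_{j+1,\gamma+e_l}=\Db_la_{j,\gamma}$. Descending induction on $|\gamma|$ gives the rest of (2).
\end{proof}

\begin{rmk}
The equations in (1) are an adjoint form of the commutation relations by which Karabegov \cite{Karabegov} constructs star products with separation of variables.
\end{rmk}

\section{Norm estimates for the remainder}\label{sec:upper}

In this section we prove the upper bounds for smooth $f$. As in \cite{CLLY}, we estimate $\db R_m$ and then use the Kodaira--H\"ormander inequality
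\begin{equation}\label{eq:Horm}
\|u\|\le Ck^{-1/2}\|\db u\|,\qquad u\perp\Hk .
\end{equation}
This is usually stated for large $k$; Hodge theory covers the finitely many remaining values. The estimate of $\db R_m$ comes from the recursion and Cauchy's formula, both of which keep track of $m$.

\subsection{The coefficients}

For $0<t\le1$ and $N\in\N$, set
\[
[v]_{t,N}:=\sup_{x\in B_1}\sum_{|\beta|+|\gamma|\le N}\frac{|\partial^\beta\db^\gamma v(x)|}{\beta!\,\gamma!}\,t^{|\beta|+|\gamma|},
\]
the supremum being taken over all the charts as well. This norm is submultiplicative. For $\tau\le t/2$ and $|\beta|+|\gamma|+N'\le N$, the binomial theorem gives
\begin{equation}\label{eq:jet}
[\partial_{\bar i}v]_{\tau,N-1}\le\frac N\tau[v]_{\tau,N},\qquad
\Bigl[\frac{\partial^\beta\db^\gamma v}{\beta!\,\gamma!}\Bigr]_{\tau,N'}\le\Bigl(\frac2t\Bigr)^{|\beta|+|\gamma|}[v]_{t,N}.
\end{equation}
Let $\Lambda(t,N)$ be the maximum of $[v]_{t,N}$ over $v\in\{\phi_{ij},\,g_{i\bar j},\,g^{i\bar j},\,\psi\}$. Fix $\Lambda\ge1$. Until the end of Section \ref{ss:uniform}, constants depend only on $\Lambda$, on $(X,\omega,L)$ and on the charts and frames.

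\begin{lem}\label{lem:coeff}
There are $\epsilon\in(0,\frac1{4n})$ and $C$ such that, if $\Lambda(t,N)\le\Lambda$ and $\tau=\epsilon t$, then for $0\le j<N$
\[
[(V_ia_j)_\gamma]_{\tau,N-j-1}\le(CN)^{j+1}\tau^{|\gamma|-2j-1}[f]_{t,N}.
\]
\end{lem}

\begin{proof}
Let $\lambda_j=\max_\alpha\tau^{-|\alpha|}[a_{j,\alpha}]_{\tau,N-j}$, so that $\lambda_0\le[f]_{t,N}$. Only $|\beta|\le j$ occurs in $V_ia_j$. Hence for small $\epsilon$, \eqref{eq:jet} gives
\[
[(V_ia_j)_\gamma]_{\tau,N-j-1}\le\Bigl(N+\Lambda\sum_{\beta\ne0}(2\epsilon)^{|\beta|+1}\Bigr)\tau^{|\gamma|-1}\lambda_j\le2N\tau^{|\gamma|-1}\lambda_j .
\]
In \eqref{eq:solved}, $\partial^\beta\phi_{\bar i}$ is a derivative of order $|\beta|-1\le j$ of some $g_{l\bar i}$. Thus
\[
\lambda_{j+1}\le n\Lambda\Bigl(2N\tau^{-2}\lambda_j+\Lambda\lambda_{j+1}\sum_{|\beta|\ge2}(2\epsilon)^{|\beta|-1}\Bigr).
\]
For small $\epsilon$ the second term contributes at most $\lambda_{j+1}/2$. So $\lambda_{j+1}\le4n\Lambda N\tau^{-2}\lambda_j$, and the lemma follows.
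\end{proof}

\subsection{An estimate for all weights and levels}\label{ss:uniform}

\begin{lem}\label{lem:Cauchy}
Let $\Lambda(t,N)\le\Lambda$, $|\gamma|\le N$, $0<r\le\min(t,n^{-1/2})$ and $p\in\{2,\infty\}$. For every smooth function $b$ and $s\in\Hk$,
\[
\bigl\|e^\Psi\partial^\gamma(e^{-\Psi}bs)\bigr\|_{L^p(B_1)}\le Ce^{Ckr^2}\,\gamma!\,r^{-|\gamma|}\,[b]_{r,|\gamma|}\,\|s\|_{L^p}.
\]
\end{lem}

\begin{proof}
We may assume $\gamma\ne0$. Fix $x\in B_1$ and write $\hat v(y)=\sum_{|\beta|\le|\gamma|}\partial^\beta v(x)y^\beta/\beta!$. The value of $e^\Psi\partial^\gamma(e^{-\Psi}bs)$ at $x$ is $\partial_y^\gamma H(0)$, where
\[
H(y)=e^{\Psi(x)-\hat\Psi(y)}\,\hat b(y)\,s(x+y)
\]
is holomorphic. On the torus $|y_1|=\dots=|y_n|=r$ we have $|\hat\psi|\le\Lambda$ and $|\hat b|\le[b]_{r,|\gamma|}$, as well as
\[
\hat\phi(y)=\phi(x)+\sum_i\phi_i(x)y_i+O(r^2),\qquad
\phi(x+y)=\phi(x)+2\operatorname{Re}\sum_i\phi_i(x)y_i+O(r^2).
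\]
In terms of absolute values of functions, this gives
\[
|H(y)|\,e^{-k\phi(x)/2}\le Ce^{Ckr^2}[b]_{r,|\gamma|}\,|s(x+y)|\,e^{-k\phi(x+y)/2}.
\]
Apply Cauchy's formula on the torus, and then Minkowski's inequality in $x$.
\end{proof}

\begin{thm}\label{thm:uniform}
Let $m\ge0$, $k\ge1$ and $0<t\le1$, with $\Lambda(t,2M)\le\Lambda$. Put $\theta=\sqrt{M/(kt^2)}$. For every $f\in C^\infty(X)$,
\[
\|T_{f,k}-P_{f,k,\le m}\|_{op}\le(C\theta)^{M}(1+\theta)^m\,[f]_{t,2M}.
\]
If $\theta\le1$, then also $\|\db^*\db R_m\|_{op}\le k\,(C\theta)^M[f]_{t,2M}$. The constant $C$ is independent of $f$, $m$, $k$ and $t$.
\end{thm}

If $\Lambda>\Lambda(1,0)$, then for each $m$ the hypothesis holds for small $t$. So the theorem applies to every smooth metric.

\begin{proof}
Take $N=2M$ in Lemma \ref{lem:coeff} and let $r=\min(\tau,\sqrt{M/k})$. Then $kr^2\le M$ and $1\le\tau/r\le1+1/\theta$. There are at most $C^M$ indices with $|\gamma|\le m$. Proposition \ref{prop:recursion}(3) and the two lemmas give
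\[
\|\db R_m\|_{op}\le C^Mk^{-m}M^{M}\tau^{-2m-1}\Bigl(\frac\tau r\Bigr)^m[f]_{t,N}\le C^Mt^{-1}\theta^m(1+\theta)^m[f]_{t,N}.
\]
Since $k^{-1/2}t^{-1}\le\theta$, the first claim follows from \eqref{eq:Horm}.

Locally, $\db^*\db=-\sum g^{l\bar i}\bigl(e^\Psi\circ\partial_l\circ e^{-\Psi}-\psi_l\bigr)\partial_{\bar i}$. So for the second claim we also apply Lemma \ref{lem:Cauchy} with $\gamma+e_l$ in place of $\gamma$. Lemma \ref{lem:coeff} controls the required $M$ derivatives of $V_ia_m$. The bound acquires a factor $CM/r$, and $r\ge\epsilon k^{-1/2}$ when $\theta\le1$.
\end{proof}

\subsection{The leading term}

Now fix $m$ and let constants depend on it. Lemma \ref{lem:Cauchy}, with $t=1$ and $r=(nk)^{-1/2}$, shows that an array $a$ of degree at most $q$ satisfies
\begin{equation}\label{eq:fixed}
\|\D[a]s\|_{L^p(B_1)}\le C_q\sum_{l=0}^qk^{\frac{q-l}{2}}|a|_l\,\|s\|_{L^p},\qquad p=2,\infty .
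\end{equation}

\begin{prop}\label{prop:leading}
For $f\in C^\infty(X)$ and $k\ge1$,
\begin{equation}\label{eq:leading}
\|R_m\|_{op}\le\frac{\|\Db^Mf\|_\infty}{\sqrt{M!}}\,k^{-M/2}+C\mathcal E,\qquad \mathcal E:=\sum_{j=M+1}^{3M}k^{-j/2}|f|_j,
\end{equation}
with $C$ independent of $f$. Moreover, $\|R_ms\|_\infty\le C_f\,k^{(n-M)/2}\|s\|$ for $s\in\Hk$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:recursion} and \eqref{eq:fixed},
\begin{equation}\label{eq:dbarfixed}
k^{-1/2}\|\db R_ms\|_{L^p}\le C\sum_{j=M}^{2M-1}k^{-j/2}|f|_j\,\|s\|_{L^p}.
\end{equation}
The Bochner--Martinelli formula on balls of radius $k^{-1/2}$ gives the standard inequality $\|u\|_\infty\le C(k^{n/2}\|u\|+k^{-1/2}\|\db u\|_\infty)$. We apply it to $s$ and to $R_ms$. With \eqref{eq:Horm} and \eqref{eq:dbarfixed}, this proves the last assertion.

Now let $\|s\|=1$, $F=\Db^Mf$ and $u=\frac{k^{-M}}{M!}\dv^M(Fs)$. We have $R_m=P_M+R_M$, and $\|R_M\|_{op}\le C\mathcal E$ by \eqref{eq:Horm} and \eqref{eq:dbarfixed} with $m+1$ in place of $m$. By Proposition \ref{prop:recursion}(2), locally $P_Ms-u=k^{-M}\D[a']s$, where $a'$ has degree less than $M$ and contains at most $M$ derivatives of $f$. Hence \eqref{eq:fixed} gives $\|R_ms-u\|\le C\mathcal E$.

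It remains to bound $u$. Write $u=k^{-M}\D[a]s$ as in \eqref{eq:div}, and compute $\Db^Mu$ by iterating \eqref{eq:commute}. Each resulting term contains some number $p\le M$ of factors $-kU_i$, and at most $M-p$ factors $V_i$. The terms with $p=M$ add up to $(-1)^MFs$. A term with $p<M$ comes from an array of degree at most $M-p$ containing at most $M-p$ derivatives of $F$. By \eqref{eq:fixed}, its norm is at most
\[
Ck^{p-M}\sum_{l\le M-p}k^{\frac{M-p-l}{2}}|F|_{M-p+l}\le C\sum_{j=1}^{2M}k^{-j/2}|F|_j\le Ck^{M/2}\mathcal E .
\]
Integration by parts now yields
\[
\|u\|^2=\frac{(-1)^Mk^{-M}}{M!}\langle\Db^Mu,Fs\rangle\le\frac{k^{-M}}{M!}\|F\|_\infty^2+Ck^{-M/2}\|F\|_\infty\,\mathcal E,
\]
which implies \eqref{eq:leading}.
\end{proof}

\begin{rmk}
In the last step $\Db^M$ and $\dv^M$ play the part of ladder operators between Landau levels, as in the work of Charles \cite{ChLan}.
\end{rmk}

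\begin{rmk}
Let $f$ be real, and extend $P_{\le m}$ to smooth sections by Lemma \ref{lem:divform}. The operator $H=P_{\le m}+P_{\le m}^*-f$ is formally self-adjoint and equals $P_{\le m}$ on $\Hk$. So the norm of $[H,\Pi_k]$ on all of $L^2$ is $\|R_m\|_{op}$. Our theorems therefore give higher order versions of the commutator estimate \cite[Theorem 3.5]{CP} on the full $L^2$ space, with the exact constant.
\end{rmk}

\section{Exponential accuracy and its converse}\label{sec:Gevrey}

In this section we prove Theorem \ref{thm:B}. The lower bounds come from an inequality that recovers the top coefficients of a differential operator from its norm on $\Hk$, for orders up to a multiple of $k$.

\subsection{An inverse inequality}

We use the $L^2$ estimate with singular weights \cite{Demailly} in the following form. Let $k\ge k_0$, let $\eta$ be quasi-plurisubharmonic with $\sqrt{-1}\partial\db\eta\ge-\frac k2\omega$, and let $u$ be a smooth section of $L^{\otimes k}$. Then there is $v$ with
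\begin{equation}\label{eq:Dem}
\db v=\db u,\qquad\int_X|v|^2e^{-\eta}d\mu\le\frac Ck\int_X|\db u|^2e^{-\eta}d\mu .
\end{equation}
Here $k_0$ and $C$ depend only on $(X,\omega)$. The sections constructed below are peak sections in the manner of Tian \cite{Tian}.

\begin{lem}\label{lem:inverse}
There are $\varepsilon_0\in(0,1)$ and $C$ with the following property. Let $q+1\le\varepsilon_0k$, and let $Q=\sum_{|\alpha|\le q}c_\alpha\partial^\alpha/\alpha!$ satisfy $\|Qs\|_{L^2(B_1)}\le A\|s\|$ for all $s\in\Hk$. Then for $|\alpha|=q$,
\[
\|c_\alpha\|_{L^2(B_1)}\le C^{q+1}\Bigl(\frac{q+1}{k}\Bigr)^{q/2}A .
\]
\end{lem}

\begin{proof}
Fix $\chi_0\in C_c^\infty(B_1,[0,1])$ equal to $1$ on $B_{1/2}$. Let $x\in B_1$, $y=z-x$ and $r^2=C_1(q+1)/k$. Put
\begin{equation}\label{eq:eta}
\eta=(q+n)\,\chi_0(y/r)\log(|y|^2/r^2)\le0 .
\end{equation}
Then $\sqrt{-1}\partial\db\eta\ge-C(q+n)r^{-2}\omega\ge-\frac k2\omega$ for a large fixed $C_1$. Choose $\varepsilon_0$ so that $r\le1$ and $k\ge k_0$. The section
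\[
u=\chi_0(y/r)\,y^\alpha\exp\Bigl(\tfrac k2\phi(x)+k\sum_i\phi_i(x)y_i\Bigr)
\]
satisfies $|u|+r|\db u|\le C^{q+1}r^q$ in the hermitian norm, and $e^{-\eta}\le4^{q+n}$ on the support of $\db u$. Take $v$ as in \eqref{eq:Dem}. It is holomorphic near $x$, and the integrability of $|v|^2e^{-\eta}$ forces $v=O(|y|^{q+1})$. So $s=u-v\in\Hk$ satisfies $|Qs(x)|=|c_\alpha(x)|$ and $\|s\|^2\le C^{q+1}r^{2q+2n}$.

Expanding $s$ in an orthonormal basis $(s_j)$ of $\Hk$, we get
\[
|c_\alpha(x)|^2\le C^{q+1}r^{2q+2n}\sum_j|Qs_j(x)|^2 .
\]
Integrate over $B_1$, and use $r^{2n}\dim\Hk\le C(q+1)^n$.
\end{proof}

A first consequence is the exact order of the error for every smooth function.

\begin{prop}\label{prop:order}
Let $f\in C^\infty(X)$ and $m\ge0$. Either $T_{f,k}=P_{f,k,\le m}$ for all $k$, or there is an integer $\nu$ with $m+1\le\nu\le2m+1$ such that $ck^{-\nu/2}\le\|R_m\|_{op}\le Ck^{-\nu/2}$ for large $k$.
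\end{prop}

\begin{proof}
If $a_{m+1}$ vanishes on every $B_1$, then $V_ia_m=U_ia_{m+1}=0$, so $R_m=0$ by Proposition \ref{prop:recursion}(3). Otherwise let $\nu$ be the least value of $2j-|\alpha|$ over all $j>m$ and $\alpha$ such that $a_{j,\alpha}\not\equiv0$ on some $B_1$. Such pairs have $1\le|\alpha|\le j$, so $m+1\le\nu\le2m+1$.

Write $R_m=R_\nu+\sum_{m<j\le\nu}P_j$. By \eqref{eq:fixed}, the term of $P_j$ with index $\alpha$ is $O(k^{-(2j-|\alpha|)/2})$. This gives the upper bound. It also shows that on each $B_1$ we have $R_m=Q+O(k^{-(\nu+1)/2})$, where $Q$ is the sum of the terms with $2j-|\alpha|=\nu$. Take a chart where $Q\ne0$, and let $q$ be its order. Its top coefficients are $k^{-(\nu+q)/2}a_{(\nu+q)/2,\alpha}$, so Lemma \ref{lem:inverse} gives the lower bound.
\end{proof}

\subsection{Gevrey functions}

For the rest of this section $\omega$ is of class $G^\sigma$. So is $\phi$, by elliptic regularity for the Euclidean Laplacian. Suppose that $|\partial^\beta\db^\gamma v|\le A^{|\beta|+|\gamma|+1}(\beta!\gamma!)^\sigma$ on $B_1$, with $A\ge1$. Then
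\begin{equation}\label{eq:tN}
[v]_{t_N,N}\le4^nA\quad\text{for all }N\ge1,\qquad\text{where }t_N:=(2A)^{-1}N^{1-\sigma}.
\end{equation}
In particular $\Lambda(t_N,N)$ is bounded in $N$ for a suitable $A$.

\begin{thm}\label{thm:twosided}
Let $f\in G^\sigma$. There are $c,C>0$ such that for all $m,k$ with $\vartheta=M^{2\sigma-1}/k\le c$,
\[
d_m(f)^2(c\vartheta)^{M/2}\le\|R_m\|_{op}\le(C\vartheta)^{M/2},\qquad d_m(f)=M^{-\sigma M}\|\Db^Mf\| .
\]
\end{thm}

\begin{proof}
Choose $A$ so that \eqref{eq:tN} applies to $f$ too, and use Theorem \ref{thm:uniform} with $t=t_{2M}$. Then $\theta^2$ is a constant multiple of $\vartheta$. This gives the upper bound, and also $\|\db^*\db R_m\|_{op}\le k(C\vartheta)^{M/2}$.

By Proposition \ref{prop:recursion}, $\partial_{\bar i}R_m$ is a differential operator of order at most $m$ with top coefficients $-k^{-m}\partial_{\bar i}\Db^\alpha f$. Lemma \ref{lem:inverse} gives
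\[
\|\db R_m\|_{op}\ge c^M(kM)^{-m/2}\|\Db^Mf\|\ge c^Mk^{1/2}\vartheta^{M/2}d_m(f).
\]
The lower bound now follows from $\|\db R_m\|_{op}^2\le\|R_m\|_{op}\|\db^*\db R_m\|_{op}$.
\end{proof}

\begin{eg}\label{eg:torus}
On a flat abelian variety, let $f\in G^\sigma$ have Fourier coefficients $\exp(-|\xi|^{1/\sigma})$. A single frequency with $|\xi|$ comparable to $M^\sigma$ shows that $d_m(f)\ge c^M$. Hence $(c\vartheta)^{M/2}\le\|R_m\|_{op}\le(C\vartheta)^{M/2}$ throughout the range of the theorem. Minimizing over $m$, we see that no truncation in this range has error below $\exp(-Ck^{1/(2\sigma-1)})$.
\end{eg}

\begin{thm}\label{thm:dichotomy}
Let $f\in C^\infty(X)$ and $m_k=\lfloor\varepsilon k^{1/(2\sigma-1)}\rfloor$.
\begin{enumerate}
\item If $f\in G^\sigma$ and $\varepsilon>0$ is small enough, then $\|R_{m_k}\|_{op}\le\exp(-\varepsilon k^{1/(2\sigma-1)})$ for large $k$.
\item If $\sup_k\|R_{m_k}\|_{op}<\infty$ for some $\varepsilon\in(0,\varepsilon_0)$, then $f\in G^\sigma$.
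\end{enumerate}
\end{thm}

\begin{proof}
For small $\varepsilon$ and large $k$ we have $C\vartheta\le e^{-2}$ in Theorem \ref{thm:twosided}. This proves (1).

Under the hypothesis of (2) the operators $P_{\le m_k}$ are uniformly bounded, since $\|T_{f,k}\|_{op}\le\|f\|_\infty$. Every large integer $q$ equals $m_k$ for some $k$, and then $q+1\le\varepsilon_0k$ and $k\le Cq^{2\sigma-1}$. The top coefficients of $P_{\le q}$ are $k^{-q}\Db^\alpha f$. So Lemma \ref{lem:inverse} yields
\begin{equation}\label{eq:iterates}
\|\Db^\alpha f\|_{L^2(B_1)}\le C^{q+1}(qk)^{q/2}\le C^{q+1}q^{\sigma q},\qquad|\alpha|=q .
\end{equation}
After enlarging $C$, the last bound holds for all $q\ge0$.

We pass from $\Db$ to $\db$. In the ring of anti-holomorphic Taylor series at $x\in B_1$, the series $u_j$ of $\phi_j-\phi_j(x)$ are formal coordinates, and $\Db_j=\partial/\partial u_j$. Thus the series of $f$ is $\sum_\alpha\Db^\alpha f(x)u^\alpha/\alpha!$. Sum the absolute values of the coefficients up to degree $N$, weighted by powers of $t=t_N$. This operation is submultiplicative, and for $u_j$ it gives at most $Ct$. Hence for $|\beta|\le N$,
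\[
\frac{t^{|\beta|}}{\beta!}|\db^\beta f(x)|\le\sum_{|\alpha|\le N}\frac{(Ct)^{|\alpha|}}{\alpha!}|\Db^\alpha f(x)| .
\]
By \eqref{eq:iterates} the right hand side has $L^2(B_1)$-norm at most $C^{N+1}$. So $\|\db^\beta f\|_{L^2(B_1)}\le C^{N+1}N^{\sigma|\beta|}$.

Given a compact subset of $B_1$, choose $\chi_N\in C_c^\infty(B_1)$ equal to $1$ near it, with derivatives of order $j\le N$ bounded by $(CN)^j$ \cite[Theorem 1.4.2]{Hormander}. For $|\beta|+|\gamma|\le N$, Plancherel's theorem and the Leibniz rule give
\[
\|\partial^\beta\db^\gamma(\chi_Nf)\|_{L^2(\C^n)}=\|\db^{\beta+\gamma}(\chi_Nf)\|_{L^2(\C^n)}\le C^{N+1}N^{\sigma N}.
\]
By Sobolev's inequality, $f\in G^\sigma$.
\end{proof}

\section{Best approximation by differential operators}\label{sec:best}

In this section $m$ is fixed and $f$ is only assumed bounded. We set $\|\Db^Mf\|_\infty=\infty$ if the distribution $\Db^Mf$ is not a bounded tensor. Note that $E_m(\cdot,k)$ is a seminorm, and that $E_m(f,k)\le\|f\|_\infty$.

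\begin{thm}\label{thm:rough}
Let $f\in L^\infty(X)$.
\begin{enumerate}
\item There is a constant $C$, independent of $f$, such that
\[
\frac{\|\Db^Mf\|_\infty}{\sqrt{M!}}\le\liminf_{k\to\infty}k^{M/2}E_m(f,k)\le\sup_kk^{M/2}E_m(f,k)\le C\bigl(\|f\|_\infty+\|\Db^Mf\|_\infty\bigr).
\]
\item If $\Db^Mf$ is continuous, then $k^{M/2}E_m(f,k)\to\|\Db^Mf\|_\infty/\sqrt{M!}$.
\item For $0<r<M$, $E_m(f,k)=O(k^{-r/2})$ if and only if $f\in C^r_*$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:sharp}
For smooth $f$, both $k^{M/2}\|R_m\|_{op}$ and $k^{M/2}E_m(f,k)$ tend to $\|\Db^Mf\|_\infty/\sqrt{M!}$.
\end{cor}

\begin{proof}
Since $E_m(f,k)\le\|R_m\|_{op}$, this follows from Proposition \ref{prop:leading} and part (1).
\end{proof}

The idea of the lower bound is that an operator of order $m$ annihilates, at $x$, every section vanishing to order $M$ at $x$. The operator $T_{f,k}$ does not, and its value on such sections detects $\Db^Mf$.

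\subsection{Moments of the Bergman kernel}

Let $K_k$ be the Bergman kernel, and put $\kappa_k(x,z)=(2\pi/k)^n|K_k(x,z)|^2=\kappa_k(z,x)$. We need only the leading term of its expansion (\cite{DLM}, \cite[Sections 4.1--4.2]{MM}). The kernel is $O(k^{-\infty})$ on compact sets off the diagonal. In a chart, for every $l$ and uniformly in $x,z\in B_3$,
\begin{equation}\label{eq:Bergman}
\kappa_k(x,z)=\Bigl(\frac k{2\pi}\Bigr)^n\Bigl(e^{-k|z-x|_x^2}+O\bigl(k^{-1/2}(1+\sqrt k|z-x|)^{-l}\bigr)\Bigr),
\end{equation}
where $|y|_x^2=g_{i\bar j}(x)y^i\bar y^j$. In particular $K_k(x,x)\sim(k/2\pi)^n$ uniformly.

Fix a chart and $\chi\in C_c^\infty(B_3)$ equal to $1$ near $\overline{B_2}$. For $x\in B_2$ define
\[
\M_kf(x):=k^{M/2}\int\kappa_k(x,z)\,\chi(z)\,(z-x)^{\otimes M}f(z)\,d\mu(z)\in\Sym^MT_x^{1,0}X,
\]
with components $\M_k^\alpha f$, $|\alpha|=M$.

Identify the fiber $L_x^{\otimes k}$ with $\C$ by a unit vector. The section $\Phi_x=(2\pi/k)^{n/2}K_k(\cdot,x)\in\Hk$ then has $|\Phi_x(z)|^2=\kappa_k(x,z)$. Let $p\in\Sym^M(T_x^{1,0}X)^*$, regarded also as a homogeneous polynomial. The section $u=\chi\,p(z-x)\Phi_x$ is holomorphic near $\overline{B_2}$, and $\db u=O(k^{-\infty})|p|$. Apply \eqref{eq:Dem} with the weight \eqref{eq:eta} for $q=M$ and $r=1$. For large $k$ we obtain $s_{x,p}\in\Hk$ with
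\[
s_{x,p}-u=O(|z-x|^{M+1})\ \text{ at }x,\qquad\|s_{x,p}-u\|=O(k^{-\infty})|p| .
\]
By the reproducing property, uniformly in $x\in B_2$,
\begin{equation}\label{eq:moment}
p\cdot\M_kf(x)=k^{M/2}\Bigl(\frac{2\pi}k\Bigr)^{n/2}(T_{f,k}s_{x,p})(x)+O(k^{-\infty})|p|\,\|f\|_\infty .
\end{equation}

\begin{lem}\label{lem:weak}
For $f\in L^\infty(X)$, we have $k^{M/2}\M_kf\to\Db^Mf$ as distributions on $B_2$.
\end{lem}

\begin{proof}
First let $f$ be smooth. Take $p(y)=y^\alpha$ and $s=s_{x,p}$, so that $\|s\|\le Ck^{-M/2}$ by \eqref{eq:Bergman}. Propositions \ref{prop:recursion}(2) and \ref{prop:leading}, the latter applied to $R_M$, give
\[
(T_{f,k}s)(x)=(P_{\le M}s)(x)+(R_Ms)(x)=k^{-M}\Db^\alpha f(x)\,\Phi_x(x)+O\bigl(k^{\frac{n-1}2-M}\bigr).
\]
By \eqref{eq:moment}, $k^{M/2}\M_kf\to\Db^Mf$ uniformly on $B_2$.

For general $f$ and $\zeta\in C_c^\infty(B_2)$, Fubini's theorem gives $\int\zeta\,k^{M/2}\M_k^\alpha f\,d\mu=\int fJ_k\,d\mu$. Here $J_k=(-1)^Mk^{M/2}\M_k^\alpha\zeta$ on $B_2$, by the symmetry of $\kappa_k$, and $J_k=O(k^{-\infty})$ elsewhere. By the smooth case the $J_k$ are uniformly bounded. So we may approximate $f$ in $L^1$ by smooth functions.
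\end{proof}

\subsection{A trace inequality}

\begin{lem}\label{lem:trace}
Let $Q$ be a differential operator of order at most $m$, and let $w>0$ be continuous on $X$. There is a continuous function $G\ge0$ with
\[
\int_XG^2d\mu\le\|T_{f,k}-Q\|_{op}^2\int_Xw(z)^2K_k(z,z)\,d\mu(z),
\]
such that $|(T_{f,k}s)(x)|\le G(x)\|s/w\|$ whenever $s\in\Hk$ is $O(|z-x|^M)$ at $x$.
\end{lem}

\begin{proof}
Let $(s_j)$ be an orthonormal basis of eigenvectors of $T_{w^2,k}$, with eigenvalues $\lambda_j>0$. Put $G^2=\sum_j\lambda_j|(T_{f,k}-Q)s_j|^2$. The first claim holds because $\sum_j\lambda_j=\int w^2K_k(z,z)\,d\mu$.

The sections $ws_j/\sqrt{\lambda_j}$ are orthonormal, so Bessel's inequality gives $\sum_j|\langle s,s_j\rangle|^2/\lambda_j\le\|s/w\|^2$. Since $(Qs)(x)=0$, we have
\[
(T_{f,k}s)(x)=\sum_j\langle s,s_j\rangle\,\bigl((T_{f,k}-Q)s_j\bigr)(x).
\]
Now apply the Cauchy--Schwarz inequality.
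\end{proof}

Together with \eqref{eq:moment}, the lemma gives on $B_2$
\begin{equation}\label{eq:key}
|\M_kf|\le\Bigl(\frac{2\pi}k\Bigr)^{n/2}G\,N_k+O(k^{-\infty})\|f\|_\infty,\qquad N_k(x):=\sup_{|p|=1}k^{M/2}\|s_{x,p}/w\| .
\end{equation}
A fixed weight $w$ will give the optimal constant. A weight concentrated at scale $k^{-1/2}$ controls the Littlewood--Paley pieces of $f$, as we show next. For a function $\Theta$ on $\C^n$, write $\Theta_k(y)=k^n\Theta(\sqrt k\,y)$.

\begin{lem}\label{lem:LP}
Let $\zeta\in C_c^\infty(B_1)$, and let $\Theta$ have Fourier transform in $C_c^\infty(\R^{2n}\setminus\{0\})$. For large $k$ and all $f\in L^\infty(X)$,
\[
\|\Theta_k*(\zeta f)\|_\infty\le C\bigl(E_m(f,k)+k^{-1/2}\|f\|_\infty\bigr).
\]
\end{lem}

\begin{proof}
Denote the bracket on the right by $\mathcal A$. For $x_1\in B_2$ take $w=(1+\sqrt k\operatorname{dist}(\cdot,x_1))^{-n-1}$. By \eqref{eq:Bergman}, $\int w^2K_k(z,z)\,d\mu\le C$, and $N_k(x)\le C$ for $|x-x_1|\le k^{-1/2}$. Taking the infimum over $Q$ after integrating \eqref{eq:key}, we find
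\begin{equation}\label{eq:local}
k^n\int_{B_2\cap\{|x-x_1|\le k^{-1/2}\}}|\M_kf|^2d\mu\le C\mathcal A^2 .
\end{equation}

We have $\Theta_k*(\zeta f)=\zeta\cdot\Theta_k*(\chi f)+O(k^{-1/2}\|f\|_\infty)$. So it suffices to bound $\Theta_k*(\chi f)$ at a point $x_0\in B_1$. Let $\Gamma^\alpha(y)=\pi^{-n}e^{\psi(x_0)}(-y)^\alpha e^{-|y|_{x_0}^2}$ for $|\alpha|=M$. By \eqref{eq:Bergman}, for $x\in B_2$,
\begin{equation}\label{eq:freeze}
\bigl(\Gamma^\alpha_k*(\chi f)\bigr)(x)=\M_k^\alpha f(x)+O\bigl(k^{-1/2}+|x-x_0|\bigr)\|f\|_\infty .
\end{equation}
The Fourier transform of $\Gamma^\alpha$ is a Gaussian times $\ell(\xi)^\alpha$, where $\ell:\R^{2n}\to\C^n$ is a real linear isomorphism. These transforms have no common zero except the origin. Hence $\Theta=\sum_\alpha\Theta^\alpha*\Gamma^\alpha$, where
\[
\widehat{\Theta^\alpha}=\widehat\Theta\;\overline{\widehat{\Gamma^\alpha}}\Big/\sum_{|\beta|=M}|\widehat{\Gamma^\beta}|^2,
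\]
and the $\Theta^\alpha$ are bounded in the Schwartz space uniformly in $x_0$. Therefore
\[
\bigl(\Theta_k*(\chi f)\bigr)(x_0)=\sum_\alpha\int\Theta^\alpha_k(x_0-x)\,\bigl(\Gamma^\alpha_k*(\chi f)\bigr)(x)\,dx .
\]
The region $x\notin B_2$ and the error in \eqref{eq:freeze} contribute $O(k^{-1/2}\|f\|_\infty)$. For the rest, cover $B_2$ by balls of radius $k^{-1/2}$ with bounded overlap and use \eqref{eq:local} on each. The sum is at most $C\mathcal A$, by the rapid decay of $\Theta^\alpha$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rough}}

\subsubsection{The lower bound in (1)}
Suppose $\ell:=\liminf k^{M/2}E_m(f,k)$ is finite, and fix a continuous $w>0$. For the normalized Gaussian measure of $|\cdot|_x$, the polynomial $p$ has squared $L^2$-norm $M!|p|^2$. So \eqref{eq:Bergman} shows that $N_k\to\sqrt{M!}/w$ uniformly on $B_2$. By \eqref{eq:key} and Lemma \ref{lem:trace},
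\[
\liminf_{k\to\infty}\int_{B_2}w^2\,|k^{M/2}\M_kf|^2d\mu\le M!\,\ell^2\int_Xw^2d\mu .
\]
By Lemma \ref{lem:weak} and weak lower semicontinuity, $\Db^Mf\in L^2(B_2)$ and
\[
\int_{B_2}w^2|\Db^Mf|^2d\mu\le M!\,\ell^2\int_Xw^2d\mu .
\]
As $w$ and the chart are arbitrary, $|\Db^Mf|\le\sqrt{M!}\,\ell$ almost everywhere. In particular Corollary \ref{cor:sharp} is now proved.

\subsubsection{The upper bounds}
Take a partition of unity $(\zeta_\iota)$ subordinate to the balls $B_1$. Take $\varrho\in C_c^\infty(B_1)$ with integral $1$ and vanishing moments of orders $1,\dots,M$. For $0<\delta\le1$ let $f_\delta=\sum_\iota(\zeta_\iota f)*\delta^{-2n}\varrho(\cdot/\delta)$. If $f\in C^r_*$ with $0<r\le M$, or if $f\in L^\infty$ and $r=0$, we have the standard estimates
\begin{equation}\label{eq:mollify}
\|f-f_\delta\|_\infty\le C\delta^r,\qquad|f_\delta|_j\le C\delta^{r-j}\quad(j>r),
\end{equation}
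with $C$ proportional to the norm of $f$. For $r<M$ and $\delta\ge k^{-1/2}$, Proposition \ref{prop:leading} then gives
\begin{equation}\label{eq:Edelta}
E_m(f_\delta,k)\le C(\sqrt k\,\delta)^{-M}\delta^r .
\end{equation}
The choice $\delta=k^{-1/2}$ proves that $E_m(f,k)=O(k^{-r/2})$ for $f\in C^r_*$.

Next let $\|f\|_{\mathcal B}:=\|f\|_\infty+\|\Db^Mf\|_\infty$ be finite. The operator $\Db^M$ has injective symbol, so $\|f\|_{C^M_*}\le C\|f\|_{\mathcal B}$ by elliptic regularity in Zygmund spaces \cite[Chapter 13, \S8]{Taylor}. In particular $f\in C^{M-1}$. It follows that $\db^\alpha(\zeta_\iota f)$ is bounded for $|\alpha|\le M$, and so $\|\Db^Mf_\delta\|_\infty\le C\|f\|_{\mathcal B}$. With $\delta=k^{-1/2}$, Proposition \ref{prop:leading} and \eqref{eq:mollify} for $r=M$ give
\[
\|T_{f,k}-P_{f_\delta,k,\le m}\|_{op}\le Ck^{-M/2}\|f\|_{\mathcal B}.
\]
This completes (1).

If $\Db^Mf$ is continuous, so are the $\db^\alpha(\zeta_\iota f)$, and $\|f-f_\delta\|_{\mathcal B}\to0$ as $\delta\to0$. By (1), the seminorms $k^{M/2}E_m(\cdot,k)$ are uniformly dominated by $\|\cdot\|_{\mathcal B}$. So (2) follows from the smooth case.

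\subsubsection{The converse in (3)}
Assume $E_m(f,k)=O(k^{-r/2})$. Suppose we already know that $f\in C^{r_0}_*$ with $0\le r_0<r$, where $r_0=0$ stands for $f\in L^\infty$. Take $\delta=k^{-\frac12(1-\frac1M)}$, so that $(\sqrt k\,\delta)^{-M}=k^{-1/2}$. Apply Lemma \ref{lem:LP} to $f-f_\delta$. As all moments of $\Theta$ vanish, we also have $\|\Theta_k*(\zeta f_\delta)\|_\infty\le Ck^{-M/2}|f_\delta|_M$. By \eqref{eq:mollify} and \eqref{eq:Edelta},
\begin{align*}
\|\Theta_k*(\zeta f)\|_\infty&\le C\bigl(E_m(f,k)+E_m(f_\delta,k)+k^{-1/2}\|f-f_\delta\|_\infty+k^{-M/2}|f_\delta|_M\bigr)\\
&\le C\bigl(k^{-r/2}+k^{-1/2}\delta^{r_0}\bigr)\le Ck^{-r_1/2},
\end{align*}
where $r_1=\min\{r,\,1+r_0(1-1/M)\}$. For $k=4^j$ this is the Littlewood--Paley criterion for $\zeta f\in C^{r_1}_*$. Hence $f\in C^{r_1}_*$. The iterates of $r_0\mapsto1+r_0(1-1/M)$ converge to $M>r$, so finitely many steps give $f\in C^r_*$. \qed

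\appendix

\section{The continuity hypothesis cannot be dropped}

For $m=0$, the limit formula in Theorem \ref{thm:rough}(2) holds for every bounded $f$. This follows from part (1), because the Bochner--Kodaira identity gives \eqref{eq:Horm} with constant $1+o(1)$. For $m\ge1$ the formula fails in general.

\begin{prop}\label{prop:counter}
For every $m\ge1$ there are an integer $n$, a pre-quantizable K\"ahler metric on $X=(\C\mathbb P^1)^n$, and $f\in C^{m,1}(X)$ such that
\[
\limsup_{k\to\infty}k^{M/2}E_m(f,k)>\|\Db^Mf\|_\infty/\sqrt{M!}.
\]
\end{prop}

\begin{proof}
Let $\gamma_v$ be the centered Gaussian density with covariance $v\cdot\mathrm{Id}$, and $\gamma=\gamma_1$. For a measure $\nu$ and a function $h$ on $\R^n$, put
\[
\mathcal R(h,\nu)=\int_{\R^n}\min_{\deg q\le m}\Bigl(\int|(\gamma*h)(p)-q(p)|^2\,\gamma(x-p)\,d\nu(p)\Bigr)dx,
\]
the minimum being over polynomials. By Jensen's inequality, the seminorm $\mathcal R(\cdot,\nu)^{1/2}$ is dominated by the norm of $L^2(\gamma*\nu)$. The minimum depends continuously on the finitely many integrals that define it, provided the Gram matrix of the monomials is invertible. This is the case when $\nu\ne0$ has a density.

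\emph{Step 1: one variable.} Take $d\nu=e^{p^2/4}dp$, and $h$ real with $h^{(M)}(x)=e^{-x^2/2}$. Then
\[
\gamma(x-p)\,e^{p^2/4}=\sqrt2\,e^{x^2/2}\,\gamma_2(p-2x),\qquad\int|h^{(M)}|^2\,d(\gamma*\nu)=2\sqrt\pi .
\]
Expansion in Hermite polynomials shows that the minimum at $x$ equals
\[
\sqrt2\,e^{x^2/2}\sum_{j\ge M}\frac{2^j}{j!}\bigl|(\gamma_3*h^{(j)})(2x)\bigr|^2 .
\]
Now $(\gamma_3*h^{(M)})(y)=\frac12e^{-y^2/8}$. Keeping the terms $j=M,M+1$, and using $M\ge2$, we obtain
\[
M!\,\mathcal R(h,\nu)\ge2\sqrt\pi\cdot2^{M-2}\Bigl(1+\frac1{2(M+1)}\Bigr)>\int|h^{(M)}|^2\,d(\gamma*\nu).
\]
The strict inequality survives restricting $\nu$ to a long interval and normalizing it. It also survives cutting off $h$ far away and subtracting a constant. So we may assume that $\nu$ is a compactly supported probability measure with a density, that $h$ and its derivatives are bounded, and that for some $b$
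\[
\int h\,d(\gamma*\nu)=0,\qquad b_0:=\int|h^{(M)}|^2\,d(\gamma*\nu)<b<M!\,\mathcal R(h,\nu).
\]

\emph{Step 2: a tensor power turns the mean into a supremum.} On $\R^n$ let
\[
S=n^{-1/2}\sum_ah(x_a),\qquad Y=|\nabla^MS|^2=n^{-1}\sum_ah^{(M)}(x_a)^2 .
\]
For fixed $x$ the measure $\gamma(x-p)\,d\nu^{\otimes n}(p)$ is a product. The one-variable least squares residuals are therefore orthogonal to each other and to all polynomials of degree at most $m$. Hence $\mathcal R(S,\nu^{\otimes n})=\mathcal R(h,\nu)$.

Choose a smooth $\chi:\R\to[0,1]$ equal to $1$ near $[0,b_0]$ and to $0$ on $[b,\infty)$. Put
\[
f_0=n^{1/4}\sin(n^{-1/4}S)\,\chi(Y).
\]
For $1\le j\le M$ we have $|\nabla^jS|\le C$ and $|\nabla^jY|\le Cn^{-1/2}$, with $C$ independent of $n$. The chain rule gives $|\nabla^Mf_0|\le\sqrt b+Cn^{-1/4}$. Under $(\gamma*\nu)^{\otimes n}$, the fourth moment of $S$ is bounded and $Y\to b_0$ in probability. So the $L^2$-norm of $f_0-S$ tends to $0$. For large $n$ we conclude that
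\begin{equation}\label{eq:violate}
\|\nabla^Mf_0\|_\infty^2<M!\,\mathcal R(f_0,\nu^{\otimes n}).
\end{equation}
Fix such an $n$. Multiplying by a slowly varying cutoff, we may assume $f_0\in C_c^\infty(\R^n)$.

\emph{Step 3: the manifold.} On the open torus of $(\C\mathbb P^1)^n$ use logarithmic coordinates $z$, and let $\xi=z+\bar z\in\R^n$. Give $L=\mathcal O(2)^{\boxtimes n}$ a positive torus-invariant metric whose convex potential $\phi(\xi)$ has gradient image $(-1,1)^n$ and equals $|\xi|^2/2$ near $0$. Let $k_j=16^j$ and $\xi_j=2^{-j}e_1$. For large $j_0$ define
\[
f=\sum_{j\ge j_0}k_j^{-M/2}f_0\bigl(\sqrt{k_j}\,(\xi-\xi_j)\bigr).
\]
The summands have disjoint supports in the flat region. So $f\in C^{m,1}$ and $\|\Db^Mf\|_\infty=\|\nabla^Mf_0\|_\infty$.

The normalized monomials $s_l=c_le^{l\cdot z}$, $l\in\mathbb Z^n\cap[-k,k]^n$, are eigenvectors of $T_{f,k}$, with eigenvalues $\lambda_l=\int f|s_l|^2d\mu$. If $Q$ has order at most $m$, then at each point $Qs_l/s_l$ is a polynomial in $l$ of degree at most $m$. Hence for any probability weights $(\pi_l)$,
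\[
E_m(f,k)^2\ge\int_X\min_{\deg q\le m}\sum_l\pi_l\,|\lambda_l-q(l)|^2\,|s_l|^2\,d\mu .
\]
Take $k=k_j$, and write $l=k\xi_j+\sqrt k\,p$ and $x=\sqrt k(\xi-\xi_j)$. Choose the weights so that the distribution of $p$ has uniformly bounded support and converges weakly to $\nu^{\otimes n}$. In the flat region, the density of $x$ under $|s_l|^2d\mu$ is $(1+o(1))\gamma(x-p)$. By the convexity of $\phi$, the mass of $\{|\xi-\xi_j|\ge2^{-j-2}\}$ is $O(k^{-\infty})$. So the other summands of $f$ are negligible, and $k^{M/2}\lambda_l=(\gamma*f_0)(p)+o(1)$ uniformly. Fatou's lemma gives
\[
\liminf_{j\to\infty}k_j^ME_m(f,k_j)^2\ge\mathcal R(f_0,\nu^{\otimes n}),
\]
and \eqref{eq:violate} finishes the proof.
\end{proof}

\begin{rmk}
The construction needs $n$ to be large. We do not know the least dimension in which such an example exists.
\end{rmk}

\end{document}
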